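# The pluriclosed flow on nilmanifolds: sharp asymptotics for arbitrary initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behaviour of the pluriclosed flow on a nilmanifold with an invariant complex structure, with no symmetry assumption on the initial metric. Unless the manifold is a torus, every solution approaches a unique invariant solution at a rate $e^{-c\sqrt t}$, and we find the optimal threshold for $c$. The curvature decays like $1/t$, the metrics $t^{-1/2}g(t)$ collapse to an explicit flat torus, and the blow-down on the universal cover is an explicit expanding soliton.

## 1. Introduction

A Hermitian metric $g$ with fundamental form $\omega$ is *pluriclosed* if $\partial\bar\partial\omega=0$. The *pluriclosed flow* $\partial_t\omega=-(\rho^B)^{1,1}$ of Streets and Tian [ST] preserves this condition. We normalize time as in (2.1).

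Throughout, $M=\Gamma\backslash N$ is a compact quotient of a simply connected nilpotent Lie group by a lattice, with a left-invariant complex structure $J$. The metric $g_0$ is any pluriclosed metric on $M$. If $N$ is abelian, the flow converges to a flat metric [S1], so **we assume that $N$ is not abelian**.

### Previous results

* Enrietti, Fino and Vezzoni [EFV2] proved that the flow exists for all positive time if $g_0$ is invariant. The reduction to 2-step groups that they use was established by Arroyo and Nicolini [AN].
* For invariant $g_0$, Arroyo and Lafuente [AL, Theorem A] proved that $(N,g(t)/t)$ subconverges to an expanding soliton. Their theorem allows the limit group to differ from $N$. See also [Bo] for surfaces and [FLS] for more general groups.
* Fusi, Stanfield and Vezzoni [FSV, Theorem 1.1] proved that **the flow exists on $[0,\infty)$ for every $g_0$**. For Kodaira surfaces this is due to Garcia-Fernandez, Jordan and Streets [GJS]. The estimate in [FSV] is $g(t)\ge C^{-1}e^{-Ct}g_0$, which does not describe the behaviour at infinity.
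* On Kodaira surfaces, Streets conjectured that arbitrary solutions behave like the homogeneous ones [S2]. He proved that $(M,g(t)/t)$ collapses to a point when $g_0$ is invariant under the torus action on the fibres [S3].

The recent convergence theorems of [S5] require a Kähler background, which $M$ does not have. To my knowledge, the asymptotic behaviour for arbitrary initial data was not known on any non-toral nilmanifold.

### The result

Let $\operatorname{Av}$ replace the coefficients of a tensor in an invariant frame by their means for the Haar probability measure on $M$. It commutes with $\partial$ and $\bar\partial$ (see [FG]), so $\hat g=\operatorname{Av}g_0$ is an invariant pluriclosed metric. Hence the Lie algebra of $N$ is 2-step [AN], and its centre $\mathfrak z$ is $J$-invariant [EFV1, Proposition 3.1]. Dividing by the centre makes $M$ a holomorphic principal torus bundle over a complex torus $Y$.

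Choose a $\hat g$-unitary invariant $(1,0)$-frame $X_1,\dots,X_m,Z_1,\dots,Z_r$, where the $Z_a$ span $\mathfrak z^{1,0}$ and $n=m+r$. Write its dual frame as $dz^1,\dots,dz^m,\theta^1,\dots,\theta^r$. Then
$$\hat g=h+b_0,\qquad h=\sum_a\theta^a\otimes\bar\theta^a,\qquad b_0=\sum_j dz^j\otimes d\bar z^j .$$
For $R>0$, let $\delta_R$ be the holomorphic automorphism of $N$ with $\delta_R^*dz^j=R^{1/4}dz^j$ and $\delta_R^*\theta^a=R^{1/2}\theta^a$.

For a $(1,0)$-form $\xi$, define the Hermitian tensor
$$\mathsf k(\xi)_{j\bar l}=\partial_{\bar l}\xi_j+\partial_j\overline{\xi_l}.$$
Two pluriclosed metrics have the same Aeppli class exactly when they differ by some $\mathsf k(\xi)$. For $y\in\mathbb C^r$ put
$$B(y)=\mathsf k\Big(\sum_a y_a\theta^a\Big).$$
This is a constant Hermitian form on $Y$, and it depends $\mathbb R$-linearly on $y$.

**Theorem.** *Let $g(t)$ be the pluriclosed flow starting at an arbitrary pluriclosed metric $g_0$ on $M$.*

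**(a) The model.** *The cone $\{y:B(y)>0\}$ is nonempty, and $\log\det B(y)-\frac12|y|^2$ has a unique maximum point $y_*$ on it. Put $b_*=B(y_*)$. Then*
$$g_*(t)=h+\sqrt t\,b_*\qquad(t>0)$$
*solves the flow and depends only on the Aeppli class of $g_0$. On $(N,J)$ it is a non-flat expanding soliton: $g_*(t)=t\,(\delta_t^{-1})^*g_*(1)$.*

**(b) Asymptotic invariance.** *Let $\lambda_1$ be the first positive eigenvalue of $-b_*^{j\bar l}\partial_j\partial_{\bar l}$ on $Y$. There is a unique invariant solution $g_\infty(t)$, defined for large $t$, such that*
$$\|g(t)-g_\infty(t)\|_{C^k(M,\hat g)}\le C_{k,c}\,e^{-c\sqrt t}\qquad\text{for all }k\ge0,\quad 0<c<2\lambda_1. \tag{1.1}$$
*It has the form $g_\infty=h+b_\infty(t)$, where $b_\infty(t)=\sqrt t\,b_*+O(1)$ is a constant Hermitian metric on $Y$.*

**(c) Optimality.** *Every Aeppli class of pluriclosed metrics on $M$ contains a $g_0$ for which the estimate in (1.1), with $k=0$, fails for every $c>2\lambda_1$.*

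**(d) Geometry at infinity.**

1. *On $N$ we have $R^{-1}\delta_R^*g(Rt)=g_*(t)+O(R^{-1/2})$ as $R\to\infty$, in every $C^k(N,\hat g)$ and locally uniformly in $t>0$.*
2. *The function $t\,|\mathrm{Rm}_{g(t)}|$ converges uniformly to a positive constant.*
3. *The spaces $(M,t^{-1/2}g(t))$ converge to $(Y,b_*)$ in the Gromov–Hausdorff sense.*

Even for invariant data this sharpens [AL, Theorem A]: the limit is explicit and lives on the original $(N,J)$.

Primary Kodaira surfaces are nilmanifolds of the kind considered here, and secondary ones are finite quotients of primary ones. This gives the behaviour predicted in [S2], without the symmetry assumption of [S3].

**Corollary.** *Every pluriclosed flow on a Kodaira surface has $|\mathrm{Rm}|=O(1/t)$ and diameter comparable to $t^{1/4}$. In particular $g(t)/t$ collapses to a point. The blow-down on the universal cover is a homogeneous expanding soliton.*

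### Method and credit

The main new step is Proposition 4.2, which shows that the base expands like $\sqrt t$ up to a logarithm. It uses a solution of the linearized flow generated by a central translation. We then bound the metric and its derivatives at scale $\sqrt t$, losing only powers of $\log t$. The diameter is only about $t^{1/4}$, so these bounds force asymptotic invariance.

The one-form potential, the generalized metric and the Calabi-type identity come from [S1, JS, GJS]. Estimating successively along the fibration follows [GJS, FSV]. Lemma 3.2 is modelled on the weighted scalar curvature monotonicity of [S4]. The use of the volume form in Lemma 4.1 follows gradient estimates for the Kähler–Ricci flow, as in [SoT].

## 2. Preliminaries and the model

### Conventions

The structure equations are
$$d\theta^a=A^a_{j\bar l}\,d\bar z^l\wedge dz^j+\tfrac12K^a_{ij}\,dz^i\wedge dz^j,$$
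with constant coefficients. So there are local holomorphic coordinates $x=(z,w)$ in which
$$\theta^a=dw^a+A^a_{j\bar l}\bar z^l dz^j+\tfrac12K^a_{ij}z^idz^j,\qquad Z_a=\partial/\partial w^a,\qquad \det\hat g=1 .$$
Invariant tensors are independent of $w$.

Let $\nabla$ be the Chern connection of $g$ and $\nabla'$ its $(1,0)$-part. Put
$$\Delta=g^{p\bar q}\partial_p\partial_{\bar q},\qquad \Box=\partial_t-\Delta,\qquad T_{jk\bar l}=\partial_jg_{k\bar l}-\partial_kg_{j\bar l}.$$
Repeated lower indices are summed in a unitary frame, and Hermitian products are linear in the first slot. The flow is [ST]
$$\partial_tg=-S+Q,\qquad Q_{j\bar k}=T_{jq\bar p}\overline{T_{kq\bar p}}, \tag{2.1}$$
where $S_{j\bar k}=-g^{p\bar q}(\partial_p\partial_{\bar q}g_{j\bar k}-g^{i\bar l}\partial_pg_{j\bar l}\,\partial_{\bar q}g_{i\bar k})$.

The following function and $(1,0)$-forms are globally defined:
$$v=\log\det g,\qquad \tau_j=g^{p\bar q}T_{pj\bar q},\qquad \eta_j=\tau_j+\tfrac12\partial_jv=g^{p\bar q}\partial_pg_{j\bar q}-\tfrac12\partial_jv .$$
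The pluriclosed condition reads
$$\partial_p\partial_{\bar q}g_{j\bar k}+\partial_j\partial_{\bar k}g_{p\bar q}=\partial_p\partial_{\bar k}g_{j\bar q}+\partial_j\partial_{\bar q}g_{p\bar k}. \tag{2.2}$$
Differentiating $\eta$ and using (2.2) gives $\mathsf k(\eta)=-S+Q$. Together with the trace of (2.1), this yields
$$\partial_tg=\mathsf k(\eta),\qquad \Box v=|T|^2. \tag{2.3}$$

For a $(1,0)$-form $\xi$, write
$$(P\xi)_{q\bar p}=\partial_{\bar p}\xi_q,\qquad D\xi=\operatorname{tr}_gP\xi,\qquad (T\xi)_{q\bar p}=T_{jq\bar p}\overline{\xi_j}.$$
We have $\nabla_{\bar p}\nabla_p\xi_j=\nabla_p\nabla_{\bar p}\xi_j+S_{j\bar k}\xi_k$. Along the flow this curvature term cancels the term $S$ in (2.1), and we obtain the Bochner formula
$$\begin{aligned}\Box\langle\xi,\zeta\rangle={}&-\langle\nabla'\xi,\nabla'\zeta\rangle-\langle P\xi,P\zeta\rangle-\langle T\zeta,T\xi\rangle\\&+\langle(\partial_t-\nabla_p\nabla_{\bar p})\xi,\zeta\rangle+\langle\xi,(\partial_t-\nabla_p\nabla_{\bar p})\zeta\rangle .\end{aligned}\tag{2.4}$$

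### A potential

**Lemma 2.1.** *There is a $(1,0)$-form $\alpha_0$ with $g_0=\hat g+\mathsf k(\alpha_0)$.*

*Proof.* The tensor $\psi=g_0-\hat g$ satisfies the linear equation (2.2), and $\operatorname{Av}\psi=0$. Let $a,b$ denote $w$-indices. Summing (2.2) over $p=q=a$ gives
$$\sum_a\partial_a\partial_{\bar a}\psi=\mathsf k(\nu),\qquad \nu_j=\sum_a\big(\partial_a\psi_{j\bar a}-\tfrac12\partial_j\psi_{a\bar a}\big).$$
The fibre Laplacian commutes with $\mathsf k$ and is invertible on tensors with zero fibre average. Modulo the image of $\mathsf k$, we may therefore replace $\psi$ by its fibre average.

Now (2.2) with $p=a$, $q=b$ shows that $\psi_{a\bar b}$ is pluriharmonic. It is therefore constant, and hence zero. So $\nu_a=\psi(\cdot,\bar Z_a)$ is a $(1,0)$-form on $Y$ with zero mean. Equation (2.2) with $q=a$ gives $\bar\partial\partial\nu_a=0$. By Fourier series on $Y$, we have $\nu_a=\partial\overline{f_a}$ for some function $f_a$.

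It follows that $\psi-\mathsf k(\sum f_a\theta^a)$ is pulled back from $Y$. The first argument, applied with all translations of $Y$, shows that this tensor is constant modulo the image of $\mathsf k$. Thus $g_0-\hat g$ is the sum of some $\mathsf k(\alpha)$ and an invariant tensor. Applying $1-\operatorname{Av}$ finishes the proof. ∎

Set $\alpha(t)=\alpha_0+\int_0^t\eta$ and $\beta_{jk}=\partial_j\alpha_k-\partial_k\alpha_j$. Let $\hat T$ be the torsion of $\hat g$. Then $g=\hat g+\mathsf k(\alpha)$, and
$$T_{jk\bar l}=\hat T_{jk\bar l}+\partial_{\bar l}\beta_{jk},\qquad \partial_t\beta_{jk}=\partial_j\tau_k-\partial_k\tau_j. \tag{2.5}$$
We will also use
$$\partial\hat\omega=i\sum_a\big(\partial\theta^a\wedge\bar\theta^a-\theta^a\wedge\partial\bar\theta^a\big). \tag{2.6}$$

### Proof of (a)

If $b$ is a constant Hermitian metric on $Y$, then $h+b$ is pluriclosed. Its form $\eta$ is invariant, and
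$$\eta(Z_a)=g^{p\bar q}\partial_p\overline{\theta^a_q}=\overline{D\theta^a}.$$
So the vector $\Xi(b)=(\eta(Z_a))_a\in\mathbb C^r$ is characterized by
$$\operatorname{Re}\langle\Xi(b),y\rangle=\tfrac12\operatorname{tr}_bB(y)\qquad\text{for all }y\in\mathbb C^r. \tag{2.7}$$
Since $\mathsf k(dz^j)=0$, the family $h+b(t)$ solves the flow exactly when
$$b'=B(\Xi(b)). \tag{2.8}$$

We claim that $B(\Xi(b_0))>0$. Let $X$ be a constant combination of the $X_j$. The form $\zeta=\hat g(\cdot,\bar X)$ is holomorphic and has constant length. For the metric $\hat g$ we thus have $0=\Delta|\zeta|^2=|\nabla'\zeta|^2+S(X,\bar X)$. Since $|\nabla'\zeta|=|\bar\partial X|$,
$$B(\Xi(b_0))(X,\bar X)=(-S+Q)(X,\bar X)=|\bar\partial X|^2+|\iota_X\hat T|^2 .$$
Suppose this vanishes. Then $\bar\partial X=0$ gives $\iota_X\bar\partial\theta^a=0$, and (2.6) gives $\iota_X\partial\theta^a=\iota_X\partial\bar\theta^a=0$. Hence $\iota_Xd\theta^a=\iota_Xd\bar\theta^a=0$ for all $a$. So $X$ is central, and therefore zero. This proves the claim.

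The function in (a) is strictly concave on a nonempty open convex cone. It tends to $-\infty$ at the boundary and at infinity, so it has a unique maximum point $y_*$. By (2.7), the critical point equation is $\Xi(b_*)=y_*/2$. Since $\Xi$ is homogeneous of degree $-1$, the family $\sqrt t\,b_*$ solves (2.8).

The soliton identity follows from the definition of $\delta_t$. A non-abelian nilpotent group has no flat left-invariant metric [Mi].

Finally, changing $g_0$ within its Aeppli class changes $\hat g$ by some $B(y)$. This leaves $h$ unchanged, so we may keep the same $\theta^a$. Hence $b_*$ is unchanged too. ∎

## 3. The linearized flow

For a $(1,0)$-form $\xi$, define
$$(\mathcal L\xi)_j=\nabla_p\nabla_{\bar p}\xi_j+T_{jq\bar p}\overline{(P\xi)_{q\bar p}},\qquad \mathcal E(\xi)=|\nabla'\xi|^2+|P\xi-T\xi|^2 .$$
The operator $\mathcal L$ is only $\mathbb R$-linear.

**Lemma 3.1.** *For every Hermitian metric, $D\eta$ is real. The variation of $\eta$ in the direction $\dot g=\mathsf k(\xi)$ is*
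$$\dot\eta=\mathcal L\xi-i\,\partial\operatorname{Im}D\xi. \tag{3.1}$$
*In particular, $\partial_t\eta=\mathcal L\eta$ along the flow.*

*Proof.* Make a linear change of coordinates so that $g=I$ at the given point. There
$$D\eta=\partial_{\bar j}\partial_pg_{j\bar p}-\partial_{\bar j}g_{q\bar p}\,\partial_pg_{j\bar q}-\tfrac12\Delta v .$$
Conjugating and exchanging $j$ and $p$ shows that this is real.

Next, $\dot v=D\xi+\overline{D\xi}$, so
$$\dot\eta_j=\partial_p\big(\partial_{\bar p}\xi_j+\partial_j\overline{\xi_p}\big)-\big(\partial_{\bar p}\xi_q+\partial_q\overline{\xi_p}\big)\partial_pg_{j\bar q}-\tfrac12\partial_j\big(D\xi+\overline{D\xi}\big).$$
Substituting
$$\nabla_p\nabla_{\bar p}\xi_j=\partial_p\partial_{\bar p}\xi_j-\partial_pg_{j\bar q}\,\partial_{\bar p}\xi_q,\qquad \partial_j\partial_p\overline{\xi_p}=\partial_j\overline{D\xi}+\partial_jg_{q\bar p}\,\partial_p\overline{\xi_q}$$
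gives (3.1). The last assertion follows from (2.3). ∎

**Lemma 3.2.** *Suppose $\partial_t\xi=\mathcal L\xi$ along the flow, and put $\sigma=\operatorname{Im}(D\xi-\langle\xi,\eta\rangle)$. Then*
$$\Box|\xi|^2=-\mathcal E(\xi),\qquad \Box|\eta|^2=-\mathcal E(\eta),\qquad |\Box\sigma|\le\sqrt{\mathcal E(\xi)\,\mathcal E(\eta)} .$$

*Proof.* For two solutions $\xi,\zeta$, the second line of (2.4) equals $\langle T\zeta,P\xi\rangle+\langle P\zeta,T\xi\rangle$. Hence
$$\Box\langle\xi,\zeta\rangle=-\langle\nabla'\xi,\nabla'\zeta\rangle-\langle P\zeta-T\zeta,P\xi-T\xi\rangle+2i\operatorname{Im}\langle P\zeta,P\xi\rangle. \tag{3.2}$$
This gives the first two identities.

As a matrix, $\mathsf k(\xi)=P\xi+(P\xi)^*$. Varying the identity $\operatorname{Im}D\eta=0$ in the direction $\mathsf k(\xi)$ and using (3.1), we get
$$\operatorname{Im}D(\mathcal L\xi)=\Delta\operatorname{Im}D\xi+\operatorname{Im}\operatorname{tr}\big(\mathsf k(\xi)P\eta\big).$$
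On the other hand, $\partial_tD\xi=D(\mathcal L\xi)-\operatorname{tr}(\mathsf k(\eta)P\xi)$. Therefore
$$\Box\operatorname{Im}D\xi=\operatorname{Im}\operatorname{tr}\big(\mathsf k(\xi)P\eta-\mathsf k(\eta)P\xi\big)=2\operatorname{Im}\langle P\eta,P\xi\rangle .$$
Subtracting the imaginary part of (3.2) with $\zeta=\eta$ gives
$$\Box\sigma=\operatorname{Im}\big(\langle\nabla'\xi,\nabla'\eta\rangle+\langle P\eta-T\eta,P\xi-T\xi\rangle\big).$$
The Cauchy–Schwarz inequality finishes the proof. ∎

## 4. Expansion of the base

By [FSV], the solution exists on $[0,\infty)$. Fix $t_1\ge1$ and put
$$\ell=1+\log t_1+\sup_{M\times[0,t_1]}|v| .$$
Constants $C$ may change from line to line, but never depend on $t_1$. We show in Section 5 that $\ell\le C(1+\log t_1)$.

**Lemma 4.1.** *If $\partial_t\xi=\mathcal L\xi$ on $M\times[0,t_1]$, then*
$$|\xi|\le C,\qquad |\eta|+|\operatorname{Im}D\xi|\le C\ell\,t^{-1/2}\qquad(0<t\le t_1),$$
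*where $C$ depends only on $n$ and $\sup|\xi(0)|$.*

*Proof.* The first bound follows from Lemma 3.2 and the maximum principle.

Let $W=(2\ell-v)^2$. Then $0\le W\le9\ell^2$, and by (2.3),
$$\Box W=-2(2\ell-v)|T|^2-2|\partial v|^2\le-2\big(|T|^2+|\partial v|^2\big).$$
Fix $t_2\in(0,t_1]$, let $\varepsilon=\pm\ell/\sqrt{t_2}$, and put
$$H=|\eta|^2+\varepsilon\sigma+\varepsilon^2|\xi|^2 .$$
Lemma 3.2 gives $\Box H\le0$. From the definitions and $|\xi|\le C$,
$$|\eta|\le C(|T|+|\partial v|),\qquad |\sigma|\le C\big(\mathcal E(\xi)^{1/2}+|T|+|\partial v|\big).$$
Hence $H\le\mathcal E(\xi)+C_1(|T|^2+|\partial v|^2+\varepsilon^2)$ for some constant $C_1$, and so
$$\Box\big(tH+C_1W+|\xi|^2\big)\le C_1\varepsilon^2 .$$
The maximum principle on $[0,t_2]$ gives $t_2H\le C\ell^2$ at time $t_2$. Using both signs of $\varepsilon$, we obtain
$$|\eta|^2+\ell\,t_2^{-1/2}|\sigma|\le C\ell^2/t_2$$
at that time. Finally, $|\operatorname{Im}D\xi|\le|\sigma|+|\xi||\eta|$. ∎

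**Proposition 4.2.** *For $0<t\le t_1$ we have $\operatorname{tr}_gb_0\le C\ell\,t^{-1/2}$.*

*Proof.* By (a), we can fix $y$ with $B(y)\ge b_0$. Let $\phi$ solve the linear equation
$$\Box\phi=\operatorname{tr}_gB(y),\qquad \phi(0)=0 .$$
By (2.4), the function $\operatorname{tr}_gb_0=\sum_j|dz^j|^2$ satisfies $\Box\operatorname{tr}_gb_0\le0$. Therefore $\Box(t\operatorname{tr}_gb_0-\phi)\le0$, and $t\operatorname{tr}_gb_0\le\phi$. It remains to prove $\phi\le C\ell\sqrt t$.

Put $Z=\sum_a i\,\overline{y_a}Z_a$ and $\mu=\hat g(\cdot,\bar Z)$. Then $i\mu=\sum_a y_a\theta^a$, so
$$\operatorname{tr}_gB(y)=-2\operatorname{Im}D\mu .$$
The real field $V=Z+\bar Z$ is constant in the coordinates $(z,w)$. Let it act on tensors by Lie derivative, and define
$$f=\phi-2\operatorname{Im}\alpha(Z),\qquad \xi=V\alpha+i\,\partial f .$$
Expanding, and using $g=\hat g+\mathsf k(\alpha)$, we find
$$\xi_j=Z^k\beta_{kj}+g_{j\bar k}\overline{Z^k}-\mu_j+i\,\partial_j\phi. \tag{4.1}$$

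To compute $D\xi$, use (2.5) and the three identities
$$g^{j\bar l}Z^kT_{kj\bar l}=-\eta(Z)+\tfrac12Zv,\qquad Z^k\hat T_{kj\bar l}=-\partial_j\overline{\mu_l},\qquad g^{j\bar l}\partial_{\bar l}g_{j\bar k}\overline{Z^k}=\overline{\eta(Z)+\tfrac12Zv}.$$
They give
$$D\xi=\operatorname{Re}(Zv)+i\big(\Delta\phi-2\operatorname{Im}D\mu-2\operatorname{Im}\eta(Z)\big).$$
Consequently
$$\operatorname{Im}D\xi=\partial_t\phi-2\operatorname{Im}\eta(Z)=\partial_tf. \tag{4.2}$$

Since $V\hat g=0$ and $\mathsf k(i\partial f)=0$, we have $Vg=\mathsf k(\xi)$. Thus $V\eta$ is the variation of $\eta$ in the direction $\mathsf k(\xi)$. By (3.1) and (4.2),
$$\partial_t\xi=V\eta+i\,\partial(\partial_tf)=\mathcal L\xi .$$
So Lemma 4.1 applies to $\xi$.

At a spatial maximum of $\phi$ we have $\partial\phi=0$. Since $\beta$ is skew, (4.1) gives at such a point
$$|Z|_g^2-|Z|_{\hat g}^2=\xi(Z)\le C|Z|_g .$$
Hence $|Z|_g\le C$ there. By (4.2) and Lemma 4.1, at the same point
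$$\partial_t\phi\le|\operatorname{Im}D\xi|+2|\eta||Z|_g\le C\ell\,t^{-1/2}.$$
Thus $\frac{d}{dt}\max_M\phi\le C\ell\,t^{-1/2}$ for almost every $t$. Integrating gives $\phi\le C\ell\sqrt t$. ∎

## 5. Two-sided bounds up to logarithms

Following [GJS], give $E=T^{1,0}\oplus\Lambda^{1,0}$ the holomorphic structure
$$\nabla_{\bar l}(X+\zeta)=\partial_{\bar l}X+\big(\partial_{\bar l}\zeta_j-X^k\hat T_{kj\bar l}\big)dx^j$$
and the time-dependent Hermitian metric
$$|X+\zeta|_G^2=|X|_g^2+|\psi|_g^2,\qquad \psi_j=\zeta_j+X^k\beta_{kj}.$$
In a local holomorphic frame, this metric satisfies [JS, GJS]
$$G^{-1}\partial_tG=g^{p\bar q}\partial_{\bar q}\big(G^{-1}\partial_pG\big). \tag{5.1}$$

We check (5.1) in our normalization, using only (2.1) and (2.5). It is equivalent to $\Box|s|_G^2=-|\nabla's|^2$ for all time-independent local holomorphic sections $s=X+\zeta$.

For such a section, $\partial_{\bar l}\psi_j=X^kT_{kj\bar l}$, so $|P\psi|^2=Q(X,\bar X)$. The identity $\partial(\partial\omega)=0$ gives $\partial_k\tau_j-\partial_j\tau_k=\nabla_pT_{kj\bar p}$, since the two quadratic torsion terms cancel. Hence
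$$(\partial_t-\nabla_p\nabla_{\bar p})\psi_j=-(\nabla_pX^k)T_{kj\bar p}.$$
Adding (2.4) for $\psi$ to the formula $\Box|X|^2=-|\nabla'X|^2+Q(X,\bar X)$ gives
$$\Box|s|_G^2=-|\nabla'\psi|^2-\sum_{p,k}\big|\nabla_pX^k+\overline{T_{kj\bar p}}\,\psi_j\big|^2 .$$
The right side is $-|\nabla's|^2$, written in the orthogonal splitting $(X,\psi)$. This proves (5.1).

It follows that every smooth time-independent section satisfies
$$\Box|s|_G^2=-|\nabla's|^2-|\bar\partial s|^2-2\operatorname{Re}\langle\nabla_p\nabla_{\bar p}s,s\rangle. \tag{5.2}$$

Divide the invariant frame of $E$ into
$$\mathcal S_1=\{dz^j\},\qquad \mathcal S_2=\{\theta^a,Z_a\},\qquad \mathcal S_3=\{X_j\}.$$

**Proposition 5.1.** *For $t\ge1$, the matrix of $G(t)$ in the frame $t^{1/4}\mathcal S_1,\ \mathcal S_2,\ t^{-1/4}\mathcal S_3$ and its inverse are both bounded by $C(1+\log t)^{12n}$.*

*Proof.* Put
$$u_i=\sum_{s\in\mathcal S_i}|s|_G^2,\qquad e_i=\sum_{s\in\mathcal S_i}|\nabla's|^2 .$$
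The structure equations and (2.6) show the following.

* The elements of $\mathcal S_1$ are holomorphic.
* For $s\in\mathcal S_2$, $\bar\partial s$ is a constant combination of elements of $d\bar z^l\otimes\mathcal S_1$.
* For $s\in\mathcal S_3$, $\bar\partial s$ is a constant combination of elements of $d\bar z^l\otimes\mathcal S_2$ and $\bar\theta^a\otimes\mathcal S_1$.

A term $\bar\nu\otimes s'$ in $\bar\partial s$ contributes $\overline{\nu_p}\,\nabla_ps'+\overline{D\nu}\,s'$ to $\nabla_p\nabla_{\bar p}s$. Moreover $D(dz^l)=0$ and $|D\theta^a|\le Cu_1$. So (5.2) gives
$$\begin{aligned}\Box u_1&=-e_1,\\ \Box u_2&\le-e_2+C\sqrt{u_1u_2e_1},\\ \Box u_3&\le C\sqrt{u_3}\,\big(\sqrt{u_1e_2}+\sqrt{u_2e_1}+u_1^{3/2}\big).\end{aligned}$$

On $[1,t_1]$, set
$$U_1=t^{1/2}u_1,\quad U_2=u_2,\quad U_3=t^{-1/2}u_3,\quad F_1=t^{3/2}e_1,\quad F_2=te_2 .$$
Proposition 4.2 says that $U_1\le C\ell$. Young's inequality now gives
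$$\begin{aligned}t\,\Box U_1&\le-F_1+C\ell,\\ t\,\Box U_2&\le-F_2+U_2/\ell+C\ell^2F_1,\\ t\,\Box U_3&\le C\big(\ell F_2+U_2F_1+\ell^3\big).\end{aligned}$$
In the last line, the factor $\sqrt{U_3}$ was absorbed by the term $-U_3/2$ that comes from differentiating $t^{-1/2}$.

For a large constant $C_2$, the function $\tilde U=U_2+C_2\ell^2U_1$ satisfies
$$t\,\Box\tilde U\le-F_2+\tilde U/\ell+C\ell^3 .$$
Since $t^{1/\ell}\le e$ on $[1,t_1]$, the maximum principle gives $\tilde U\le C\ell^4$. Hence $U_2\le C\ell^4$ and $t\,\Box\tilde U\le-F_2+C\ell^3$. For a large constant $C_3$ it follows that
$$t\,\Box\big(U_3+C_3\ell\,\tilde U+C_3\ell^4U_1\big)\le C\ell^5 .$$
Since $\log t_1\le\ell$, another application of the maximum principle gives
$$U_1+U_2+U_3\le C\ell^6\quad\text{on }M\times[1,t_1]. \tag{5.3}$$

It remains to bound $\ell$. By (2.3), $v\ge-C$. Hadamard's inequality gives $e^v\le u_3^mu_2^r$, so (5.3) implies
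$$\ell\le C(1+\log t_1+\log\ell).$$
Therefore $\ell\le C(1+\log t_1)$.

Taking $t_1=t$ in (5.3) bounds the trace of the matrix in the statement by $C(1+\log t)^6$. This positive $2n\times2n$ matrix has determinant $1$, so its inverse is bounded as claimed. ∎

## 6. Derivative estimates

We need a version of the local regularity estimate of [JS] with polynomial dependence on the ellipticity constant. Fix a small coordinate ball $\mathbb B$ centred at the identity of $N$. Fix also a holomorphic frame of $E$ near $\overline{\mathbb B}$ that begins with $dx^1,\dots,dx^n$.

**Lemma 6.1.** *Let $g$ be pluriclosed, and let $(g,\beta)$ satisfy (2.1) and (2.5) on $\overline{\mathbb B}\times[\frac12,1]$. Suppose $\Lambda^{-1}\le G\le\Lambda$ in the fixed frame, where $\Lambda\ge2$. Then the spatial derivatives of $g$ of order $k$, at the centre and at time $1$, are bounded by $\Lambda^{C_k}$. The constant $C_k$ is independent of the solution and of $\Lambda$.*

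*Proof.* The matrix $g^{-1}$ is a principal block of $G$, so $\Lambda^{-1}\le g\le\Lambda$.

*First derivatives.* Let $\Upsilon=G^{-1}\partial G$ and $\Theta=|\Upsilon|^2_{g,G}$. Equation (5.1) and the Bianchi identity give
$$\partial_t\Upsilon_j=\nabla_j\nabla_{\bar p}\Upsilon_p=\nabla_p\nabla_{\bar p}\Upsilon_j-T_{jp\bar q}\nabla_{\bar p}\Upsilon_q .$$
Apply the Bochner formula (2.4) with values in $\operatorname{End}E$. By (5.1), the curvature of $G$ cancels against $\partial_tG$. We obtain the identity of [JS]:
$$\Box\Theta=-|\nabla'\Upsilon|^2-\sum_{p,q}\big|\nabla_{\bar p}\Upsilon_q+\overline{T_{jp\bar q}}\,\Upsilon_j\big|^2\le0 .$$
We also have
$$\Box\operatorname{tr}G\le-\Lambda^{-1}\Theta,\qquad |\partial\operatorname{tr}G|\le C\Lambda\sqrt\Theta .$$

Let $\chi$ be a fixed space-time cutoff that vanishes near the parabolic boundary and equals $1$ on a smaller cylinder. Then $|\partial\chi|^2+|\Box\chi^2|\le C\Lambda$. Consider a maximum point of $\chi^2\Theta+A\operatorname{tr}G$, where $A=C_4\Lambda^2$. If $\chi>0$ there, then
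$$\chi^2\partial\Theta=-\Theta\,\partial\chi^2-A\,\partial\operatorname{tr}G,$$
and hence
$$0\le C\Lambda\Theta+CA\Lambda^{3/2}\chi^{-1}\sqrt\Theta-A\Lambda^{-1}\Theta .$$
For large $C_4$ this gives $\chi^2\Theta\le C\Lambda^5$ at that point. The same bound is trivial if $\chi=0$ there. It therefore holds everywhere, with a larger $C$. So the first spatial derivatives of $G$ are bounded by $\Lambda^C$ on the smaller cylinder.

*Higher derivatives.* Write (5.1) as
$$\partial_tG-g^{p\bar q}\partial_p\partial_{\bar q}G=-g^{p\bar q}\,\partial_{\bar q}G\,G^{-1}\partial_pG. \tag{6.1}$$
The right side is bounded by $\Lambda^C$. Compare the real and imaginary parts of the entries of $G-G(x_0,t_0)$ with the barriers
$$\pm\Lambda^{C}\big(\varepsilon+\varepsilon^{-1}|x-x_0|^2+C\Lambda\varepsilon^{-1}(t-t_0)\big),\qquad 0<\varepsilon\le1 .$$
Optimizing in $\varepsilon$ gives $|G(x_0,t)-G(x_0,t_0)|\le\Lambda^{C}|t-t_0|^{1/2}$ on a still smaller fixed cylinder.

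Make a constant triangular change of frame, and the corresponding linear change of coordinates, so that $G=I$ and $g=I$ at the centre at time $1$. Then rescale a backward parabolic cylinder of radius $\Lambda^{-C'}$ about this point to unit size. If $C'$ is large, $G-I$ has parabolic Lipschitz norm at most $\frac12$ on the unit cylinder. It still satisfies (6.1), with $g^{-1}$ a block of $G$.

Interior $W^{2,1}_p$ estimates, followed by Schauder estimates, bound all derivatives at the centre independently of $\Lambda$. Undoing the linear changes and the rescaling costs only powers of $\Lambda$. ∎

**Proposition 6.2.** *For all $j,d\ge0$ we have $\|g(t)-\operatorname{Av}g(t)\|_{C^j(M,\hat g)}=O(t^{-d})$.*

*Proof.* For $p\in N$ and $R\ge2$, let $\Phi(x)=p\,\delta_R(x)$. By (2.6), $R^{-1}\Phi^*\hat T=\hat T$. So the pair
$$R^{-1}\Phi^*g(Rt),\qquad R^{-1}\Phi^*\beta(Rt)$$
again satisfies (2.1) and (2.5). This rescaling multiplies $u_1,u_2,u_3$ by $R^{1/2},1,R^{-1/2}$ respectively. By Proposition 5.1, Lemma 6.1 applies with $\Lambda=C(1+\log R)^{12n}$, uniformly in $p$.

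The map $\Phi$ stretches the $X_j$ by $R^{1/4}$ and the $Z_a$ by $R^{1/2}$. Let $f$ be a coefficient of $g(R)$ in the fixed invariant frame. For $V_1,\dots,V_k$ chosen from the real and imaginary parts of that frame, we get
$$|V_1\cdots V_kf|\le C_k\,R^{1/2-k/4}(1+\log R)^{C_k}. \tag{6.2}$$

Every function $u$ with mean zero satisfies $\sup|u|\le C\max_V\sup|Vu|$, where $V$ runs over the same real frame. Invariant vector fields preserve the Haar measure, so each $Vu$ again has mean zero. By iteration, for any $k>j$,
$$\|f-\operatorname{Av}f\|_{C^j}\le C_k\max_{V_1,\dots,V_k}\sup|V_1\cdots V_kf| .$$
Now take $k$ large in (6.2). ∎

## 7. Proof of (b), (c) and (d)

### Step 1. The averaged metric

Let $y_a(t)=\operatorname{Av}(\alpha(Z_a))$. Then
$$\operatorname{Av}g(t)=h+b(t),\qquad b(t)=b_0+B(y(t))>0,\qquad y_a'=\operatorname{Av}(\eta(Z_a)).$$
In an invariant frame, $\eta$ is a polynomial in $g$, $g^{-1}$ and the first derivatives of $g$. By Proposition 5.1, the metrics on the segment from $g$ to $\operatorname{Av}g$ and their inverses are bounded by a power of $t$. Hence, for $t\ge2$,
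$$|y'-\Xi(b)|\le Ct^C\|g-\operatorname{Av}g\|_{C^1}. \tag{7.1}$$

Put $\tilde y=y-\sqrt t\,y_*$ and $\tilde b=b_0+\sqrt t\,b_*$, so that $b-\tilde b=B(\tilde y)$. We have
$$\Xi(\tilde b)=\Xi(\sqrt t\,b_*)+O(1/t)=(\sqrt t\,y_*)'+O(1/t).$$
So (7.1) and Proposition 6.2 give
$$\tilde y'=\Xi(b)-\Xi(\tilde b)+O(1/t).$$
By (2.7),
$$\operatorname{Re}\langle\Xi(b)-\Xi(\tilde b),\tilde y\rangle=-\tfrac12\operatorname{tr}\big(b^{-1}B(\tilde y)\,\tilde b^{-1}B(\tilde y)\big)\le0. \tag{7.2}$$
Thus $|\tilde y|=O(\log t)$. In particular $b$ and $\tilde b$ are both at most $C\sqrt t\,b_0$.

Let $\tilde y^\perp$ be the real orthogonal projection of $\tilde y$ onto $(\ker B)^\perp$. By (2.7), $\Xi$ takes values in this subspace. The expression in (7.2) is now at most $-|\tilde y^\perp|^2/(Ct)$. Hence
$$\frac12\frac{d}{dt}|\tilde y^\perp|^2\le-\frac{|\tilde y^\perp|^2}{Ct}+\frac{C|\tilde y^\perp|}{t}.$$
So $\tilde y^\perp$ is bounded, and
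$$b(t)=\sqrt t\,b_*+O(1). \tag{7.3}$$

### Step 2. The decay rate

Choose a $b_*$-unitary basis $X_j'$ of the span of the $X_j$. Let $(V_A)$ be the $g_*(t)$-unitary frame $(t^{-1/4}X'_j,Z_a)$. Let $\gamma$ be the matrix of $g(t)$ in this frame, and put $\kappa=\gamma-\operatorname{Av}\gamma$.

Write $\mathcal Du=2^{-1/2}(V_Au,\bar V_Au)_A$. Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the real $L^2$ product and norm for the Haar measure. Proposition 6.2 and (7.3) give
$$|\gamma-I|+|\mathcal D\gamma|\le Ct^{-1/2}. \tag{7.4}$$

For large $t$, every function $u$ with mean zero satisfies
$$\|\mathcal Du\|^2\ge\lambda_1t^{-1/2}\|u\|^2. \tag{7.5}$$
Indeed, fibre averaging is an orthogonal projection that commutes with $\mathcal D$. For functions on $Y$, (7.5) is the definition of $\lambda_1$. For functions with zero fibre average, the vertical derivatives alone give $\|\mathcal Du\|^2\ge C^{-1}\|u\|^2$.

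The structure constants of the frame $(V_A,\bar V_A)$ are constant multiples of $t^{-1/2}$. Also, $\partial_tV_A$ is a constant multiple of $t^{-1}V_A$. So (2.1) takes the form
$$\partial_t\gamma=\tfrac12\sum_{A,B}\Big(V_A\big(\gamma^{A\bar B}\bar V_B\gamma\big)+\bar V_B\big(\gamma^{A\bar B}V_A\gamma\big)\Big)+\mathcal R(\gamma;\mathcal D\gamma,t^{-1/2}).$$
Here $\mathcal R$ is a homogeneous quadratic polynomial in its last two arguments, with coefficients smooth in $\gamma$. By (7.4), it differs from the spatial constant $\mathcal R(\operatorname{Av}\gamma;0,t^{-1/2})$ by at most
$$C\big(t^{-1/2}|\mathcal D\kappa|+t^{-1}|\kappa|\big).$$

Pair the equation with a matrix-valued function $u$ of mean zero, and integrate by parts. Spatial constants drop out. Using (7.4) and (7.5), we get, for large $t$,
$$\big|(\partial_t\kappa,u)+(\mathcal D\kappa,\mathcal Du)\big|\le Ct^{-1/4}\|\mathcal D\kappa\|\,\|\mathcal Du\|. \tag{7.6}$$
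Taking $u=\kappa$ gives
$$\tfrac12\tfrac d{dt}\|\kappa\|^2\le-(1-Ct^{-1/4})\,\lambda_1t^{-1/2}\|\kappa\|^2 .$$
Hence $\|\kappa\|\le C\exp(-2\lambda_1\sqrt t+Ct^{1/4})$. Interpolating with the higher derivative bounds of Proposition 6.2 yields
$$\|g-\operatorname{Av}g\|_{C^k(M,\hat g)}\le C_{k,c}\,e^{-c\sqrt t}\qquad\text{for all }k\ge0,\quad 0<c<2\lambda_1. \tag{7.7}$$

### Step 3. Proof of (b)

By (7.1) and (7.7), $b'=B(\Xi(b))+O(e^{-c\sqrt t})$ for every $c<2\lambda_1$. The map $B\circ\Xi$ is homogeneous of degree $-1$. By (7.3), its Lipschitz constant on the unit ball about $b(t)$ is at most $C/t$ for large $t$.

For large integers $j$, let $b^{(j)}$ solve (2.8) with $b^{(j)}(j)=b(j)$. Gronwall's inequality, applied backwards in time, gives
$$|b^{(j)}(t)-b(t)|\le C_c\int_t^\infty(s/t)^Ce^{-c\sqrt s}\,ds$$
for $t\le j$, as long as the left side stays below $1$. The right side tends to $0$ as $t\to\infty$. So $b^{(j)}$ exists and satisfies this bound on $[t_0,j]$, for some $t_0$ independent of $j$.

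A subsequence converges to a solution $b_\infty$ of (2.8) on $[t_0,\infty)$. It satisfies $b_\infty-b=O(e^{-c\sqrt t})$ for every $c<2\lambda_1$. Together with (7.3) and (7.7), this proves the existence statement, with $g_\infty=h+b_\infty$.

For uniqueness, consider another invariant solution satisfying (1.1). By (2.3), its time derivative lies in the image of $B$. So its components involving a central direction are constant in time, and by (1.1) they equal those of $h$. It therefore has the form $h+\check b(t)$, with $\check b$ solving (2.8). For large $t$, Gronwall's inequality gives
$$|\check b-b_\infty|(t)\le(s/t)^C\,|\check b-b_\infty|(s)\qquad(s\ge t).$$
The right side tends to $0$ as $s\to\infty$, so $\check b=b_\infty$. ∎

### Step 4. Proof of (c)

By Lemma 2.1, the given Aeppli class contains an invariant metric $\hat g$. Let $\mathcal F$ be the $\lambda_1$-eigenspace on $(Y,b_*)$, pulled back to $M$, and let $\lambda_2>\lambda_1$ be the next eigenvalue. Choose a nonzero real $\varphi\in\mathcal F$. Consider the solutions with initial data
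$$g_0^\varepsilon=\hat g+\varepsilon\,\mathsf k(\partial\varphi),\qquad |\varepsilon|\text{ small}.$$
These metrics lie in the given class and have average $\hat g$.

The constants in the proof of (7.6) depend only on $(M,J,\hat g)$ and on bounds for $g^{-1}$, $\alpha$ and the derivatives of $\alpha$ on $M\times[0,2]$. So (7.6) holds uniformly in $\varepsilon$.

Write $\kappa=\kappa_1+\kappa_2$, where $\kappa_1$ is the entrywise $L^2$ projection onto $\mathcal F$. For large $t$, the argument for (7.5) gives
$$(\mathcal D\kappa_1,\mathcal D\kappa_2)=0,\qquad \|\mathcal D\kappa_1\|^2=\lambda_1t^{-1/2}\|\kappa_1\|^2,\qquad \|\mathcal D\kappa_2\|^2\ge\lambda_2t^{-1/2}\|\kappa_2\|^2 .$$
Put $\Psi=\|\kappa_1\|^2-\|\kappa_2\|^2$ and take $u=\kappa_1-\kappa_2$ in (7.6). Since $\lambda_2>\lambda_1$, there is a $t_0$ independent of $\varepsilon$ such that, for $t\ge t_0$,
$$\begin{aligned}\tfrac12\Psi'&\ge(1-Ct^{-1/4})\|\mathcal D\kappa_2\|^2-(1+Ct^{-1/4})\|\mathcal D\kappa_1\|^2\\&\ge-(1+Ct^{-1/4})\,\lambda_1t^{-1/2}\,\Psi .\end{aligned}\tag{7.8}$$

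We claim that $\Psi(t_0)>0$ for small $\varepsilon\ne0$. The solution with $\varepsilon=0$ is invariant. So the linearization of (2.1) along it has spatially constant coefficients in an invariant frame. Invariant vector fields preserve $\mathcal F$. The linearized equation therefore restricts to a linear ODE on the finite-dimensional space of tensors with coefficients in $\mathcal F$.

The initial variation $\mathsf k(\partial\varphi)$ is a nonzero element of that space, so it stays nonzero. By smooth dependence on initial data, $\kappa(t_0)=\varepsilon\dot\kappa+o(\varepsilon)$, where $\dot\kappa\neq0$ has entries in $\mathcal F$. This proves the claim.

For such an $\varepsilon$, integrating (7.8) gives
$$\|\kappa\|\ge\sqrt\Psi\ge c_\varepsilon\exp\big(-2\lambda_1\sqrt t-Ct^{1/4}\big),\qquad c_\varepsilon>0 .$$
The $C^0$ distance from $g(t)$ to any invariant tensor is at least $C^{-1}\|\kappa\|$. This proves (c). ∎

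### Step 5. Proof of (d)

We have $R^{-1}\delta_R^*g_*(Rt)=g_*(t)$. By (b), $g-g_*$ is the sum of a bounded constant form on $Y$ and an error satisfying (1.1). The operator $R^{-1}\delta_R^*$ multiplies the first term by $R^{-1/2}$. It increases each $C^k$ norm of the second by at most a power of $R$. This proves (d1).

Setting $t=1$ in (d1) gives
$$R\,|\mathrm{Rm}_{g(R)}|=|\mathrm{Rm}_{g_*(1)}|+O(R^{-1/2})$$
uniformly on $M$. The constant $|\mathrm{Rm}_{g_*(1)}|$ is positive by (a), which proves (d2).

Finally, $t^{-1/2}g(t)$ is $(1+O(t^{-1/2}))$-bi-Lipschitz to $b_*+t^{-1/2}h$. For the latter metric, $M\to(Y,b_*)$ is a Riemannian submersion whose fibres have diameter $O(t^{-1/4})$. This proves (d3). ∎
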